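\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=408pt,totalheight=612pt]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cr}{C^*_r}
\newcommand{\Zst}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
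\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}

\title[Selflessness for solvable groups]{Selflessness for twisted group $C^*$-algebras of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite virtually solvable group with a two-cocycle $\sigma$. We prove that $\Cr(G,\sigma)$ is selfless if and only if it has a unique tracial state. In other words, uniqueness of the trace forces $\Zst$-stability, with no restriction on the rank, the growth, or the number of generators of $G$. The theorem holds for every countably infinite group with an ascending normal series whose factors are abelian or locally finite. This includes the amenable linear groups, the elementary amenable groups of finite Hirsch length, and the FC-hypercentral groups. We obtain the same characterization for an arbitrary countable amenable group with a normal subgroup that is locally finite and not virtually abelian, or abelian with a radical of infinite index. We also determine when the twisted group $C^*$-algebra of a countable abelian group is $\Zst$-stable, without assuming simplicity.
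\end{abstract}

\maketitle

\section{Introduction}

Robert \cite{Robert} calls a tracial $C^*$-probability space \emph{selfless} when it sits existentially in its reduced free product with itself. For an infinite-dimensional algebra this amounts to simplicity, uniqueness of the trace, and strict comparison with respect to the trace \cite{Robert,RobertSC}. The last condition does not follow from the first two, even for nuclear algebras \cite{Villadsen}. A basic problem is whether it does follow for algebras coming from groups. For reduced group $C^*$-algebras this is \cite[Problem~XCI]{STW}, which concerns only non-amenable groups. We study its amenable counterpart.

Let $G$ be a countably infinite amenable group with a two-cocycle $\sigma$. Omland observed that $\Cr(G,\sigma)$ is selfless exactly when it has a unique tracial state and is $\Zst$-stable \cite[Proposition~2.3]{Omland}. Uniqueness of the trace can often be checked by a computation with conjugacy classes, see \cite{BOST}. The question is therefore whether $\Zst$-stability comes for free.

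It does for virtually polycyclic groups, by the nuclear dimension theorem of Eckhardt and Wu \cite{EW} and Winter's theorem \cite{Winter}. It does for locally finite groups, whose algebras are AF. Omland proved it for virtually abelian groups and conjectured it for FC-hypercentral groups \cite{Omland}. All these arguments control a dimension, either of the algebra or of the terms of an inductive system. A solvable group, even a finitely generated one, can contain a free abelian subgroup of infinite rank, and its algebra can be a crossed product over an infinite-dimensional space. Our first main result shows that this makes no difference. We write $\cS$ for the class of groups that have an ascending series of normal subgroups with abelian or locally finite factors, see Definition~\ref{d:class}.

\begin{mainthm}\label{t:main}
Let $G$ be a countably infinite group with a two-cocycle $\sigma$. Suppose that $G$ is virtually solvable, or more generally that $G\in\cS$. Then the following are equivalent:
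\begin{itemize}
\item[(i)] $\Cr(G,\sigma)$ is selfless;
\item[(ii)] $\Cr(G,\sigma)$ has a unique tracial state.
\end{itemize}
Under these conditions $\Cr(G,\sigma)$ is $\Zst$-stable, has stable rank one, and has nuclear dimension at most one.
\end{mainthm}

The class $\cS$ contains every amenable linear group, over any field, and every elementary amenable group of finite Hirsch length. It also contains the FC-hypercentral groups. For these, (ii) is Kleppner's condition \cite{BOFC}, so Omland's conjecture is a special case. The algebras in Theorem~\ref{t:main} satisfy the UCT \cite{BL}, and so they belong to the class covered by the Elliott classification theorem.

The proof looks for $\Zst$-stability in the algebra of a single normal subgroup. This algebra is usually not simple, and we do not ask that it be $\Zst$-stable. By Proposition~\ref{p:mcduff} it is enough that it has no finite-dimensional representations and that its elements of small trace are small in the Cuntz semigroup of the \emph{ambient} algebra. To verify this we cut the spectrum $X$ of an invariant commutative subalgebra along sets of measure zero, and then we have to absorb the cuts. This requires dynamical comparison on $X$. The theorem of Glasner and Liu \cite{GL} gives comparison for all amenable groups on zero-dimensional spaces, and for free actions with the topological small boundary property. See also \cite{KN} for elementary amenable groups. Here $X$ may be infinite-dimensional and the action need not be free. Section~\ref{sec:dyn} gives a direct argument for $G\in\cS$. It applies the growth method of \cite{DZ,Naryshkin} to one factor of the normal series at a time.

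The use of zero-dimensional extensions and small boundaries follows \cite{KS,EN}, and the descent from the extension is in the spirit of Phillips's large subalgebras \cite{Phillips}. Proposition~\ref{p:mcduff} rests on the equivariant McDuff theorem of Szab\'o and Wouters \cite{SW} and on tracial $\Zst$-absorption \cite{HO}. When no cutting is needed, the ambient group can be any amenable group. This gives our second main result.

\begin{mainthm}\label{t:normal}
Let $G$ be a countable amenable group with a two-cocycle $\sigma$. Suppose that $G$ has a normal subgroup $N$ such that either
\begin{itemize}
\item[(a)] $N$ is locally finite and not virtually abelian, or
\item[(b)] $N$ is abelian and the radical of the commutator bicharacter of $\sigma|_N$ has infinite index in $N$.
\end{itemize}
Then $\Cr(G,\sigma)$ is selfless if and only if it has a unique tracial state.
\end{mainthm}

In contrast with \cite[Theorem~2]{Omland}, neither simplicity of $\Cr(N,\sigma|_N)$ nor a relative Kleppner condition is assumed. For case (b) we show in Section~\ref{sec:abelian} that $\Cr(N,\sigma|_N)$ is $\Zst$-stable. This settles the abelian case of the nonsimple problem raised in \cite[Remark~6.5]{Omland}. We do not prove Theorem~\ref{t:main} for all amenable groups, see Remark~\ref{r:scope}.

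\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countably infinite amenable group with a normalized two-cocycle $\sigma$, and $A=\Cr(G,\sigma)$. The algebra $A$ is separable and nuclear. It is generated by unitaries $u_g$ with $u_gu_h=\sigma(g,h)u_{gh}$. We regard $A$ as a subalgebra of the twisted group von Neumann algebra $W^*(G,\sigma)$, whose canonical faithful normal trace is denoted by $\tau$. The formula $\alpha_g=\Ad u_g$ defines an action of $G$ on $W^*(G,\sigma)$. An \emph{invariant subalgebra} is a $C^*$-subalgebra that contains the unit and is preserved by $\alpha$. For $H\leq G$ we write $A_H=C^*(u_h:h\in H)\cong\Cr(H,\sigma|_H)$. This algebra is invariant when $H$ is normal. Representations are assumed to be nonzero.

If $A$ is selfless, then $\tau$ is its only tracial state and $A$ has stable rank one \cite[Theorem~3.1]{Robert}. If $\tau$ is the only tracial state, then $A$ is simple. If $A$ is moreover $\Zst$-stable, then it is selfless \cite[Theorem~3]{Ozawa} and has nuclear dimension at most one \cite{CETWW}. So in both main theorems the only thing to prove is that uniqueness of the trace implies $\Zst$-stability.

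\begin{definition}\label{d:class}
A group $\Gamma$ belongs to $\cS$ if it has an increasing family $(\Gamma_\beta)_{\beta\leq\gamma}$ of normal subgroups, indexed by ordinals, such that $\Gamma_0=\{e\}$, $\Gamma_\gamma=\Gamma$, unions are taken at limit ordinals, and every $\Gamma_{\beta+1}/\Gamma_\beta$ is abelian or locally finite.
\end{definition}

The class $\cS$ consists of amenable groups and is closed under quotients. If $\Gamma\in\cS$, then every nontrivial normal subgroup of $\Gamma$ contains a nontrivial normal subgroup of $\Gamma$ that is abelian or locally finite. To see this, intersect it with the first $\Gamma_\beta$ that it meets nontrivially. Amenable linear groups are solvable-by-(locally finite) \cite{Tits}. Elementary amenable groups of finite Hirsch length are (locally finite)-by-(virtually solvable) \cite{HL}. The commutator subgroup of an FC-group is locally finite. Hence all the groups mentioned in the introduction belong to $\cS$.

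We write $a\precsim b$ for Cuntz subequivalence of positive matrices over a unital $C^*$-algebra, $a\sim b$ for Cuntz equivalence, and $k\cdot a$ for the direct sum of $k$ copies of $a$. For a tracial state $\rho$, extended to matrices without normalization, put $d_\rho(a)=\lim_n\rho(a^{1/n})$. We use the following standard facts, see \cite[Section~1]{Phillips}.
\begin{itemize}
\item[(C1)] If $\|a-b\|<\eps$, then $(a-\eps-t)_+\precsim(b-t)_+$ for all $t\geq0$.
\item[(C2)] If $(a-\eps)_+\precsim b$ for all $\eps>0$, then $a\precsim b$.
\item[(C3)] If $0\leq h\leq1$, then $(a-\eps)_+\precsim(hah-\eps)_+\oplus(1-h)$.
\end{itemize}
In an AF algebra, for $0\leq s<t$ there is a projection $p$ with $(a-t)_+\precsim p\precsim(a-s)_+$.

\begin{lemma}\label{l:avg}
Suppose that $A$ has a unique tracial state, and let $B\subseteq A$ be an invariant subalgebra.
\begin{itemize}
\item[(i)] For every right F\o lner sequence $(T_n)$ and every $a\in A$, the averages $|T_n|^{-1}\sum_{g\in T_n}\alpha_g(a)$ converge in norm to $\tau(a)1$.
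\item[(ii)] $B$ has no nonzero proper invariant ideal. If $B=C(X)$, then the action on $X$ is minimal, and $\tau$ gives its only invariant probability measure.
\item[(iii)] If $B$ has a finite-dimensional representation, then $B$ is homogeneous. Otherwise its weak closure is of type $\mathrm{II}_1$.
\item[(iv)] If $N\trianglelefteq G$ and $A_N$ has a finite-dimensional representation, then the group $\widetilde N=\{zu_g:z\in\T,\ g\in N\}$ is virtually abelian.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(\varphi_n)$ be any sequence of states on $A$. Every weak$^*$ cluster point of the states $|T_n|^{-1}\sum_{g\in T_n}\varphi_n\circ\alpha_g$ is $\alpha$-invariant. It is therefore tracial and equal to $\tau$. This gives norm convergence for self-adjoint $a$, and hence for all $a$.

(ii) Since $\tau$ is faithful, (i) shows that every nonzero positive element has an invertible average. So a nonzero invariant ideal contains $1$. By (i), every invariant state on $B$ equals $\tau|_B$.

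(iii) Let $m$ be the least dimension of a representation of $B$, and suppose that $m<\infty$. The intersection of the kernels of all $m$-dimensional representations is a proper invariant ideal, so it is zero. Hence all irreducible representations have dimension at most $m$, and thus exactly $m$. If there is no finite-dimensional representation, then the weak closure is a finite von Neumann algebra with no summand of type~I.

(iv) By (iii), the algebra $A_N$ is of type~I. By Holzherr's theorem \cite{Holzherr}, a discrete group all of whose $\sigma$-representations are of type~I has an abelian subgroup of finite index on which $\sigma$ is symmetric. The corresponding unitaries commute.
\end{proof}

\section{Abelian groups without simplicity}\label{sec:abelian}

Let $L$ be a countable abelian group with a two-cocycle $\omega$. Its commutator bicharacter is $\beta(x,y)=\omega(x,y)\overline{\omega(y,x)}$, and the radical is $R=\{x\in L:\beta(x,\cdot)=1\}$. The next result was proved for finitely generated $L$ by Enstad and Vilalta \cite{EV}, and for $R=\{0\}$ by Omland \cite[Proposition~3.1]{Omland}.

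\begin{proposition}[Countable abelian groups]\label{p:abelian}
If $[L:R]=\infty$, then $\Cr(L,\omega)$ is $\Zst$-stable. Otherwise all its irreducible representations are finite-dimensional.
\end{proposition}

\begin{proof}
Put $C=\Cr(L,\omega)$. If $[L:R]<\infty$, then $C$ is a finitely generated module over its center, which gives the second assertion.

Suppose that $[L:R]=\infty$. Let $\Gamma$ be the closure of $\{\beta(x,\cdot):x\in L\}$ in $\widehat L$. It is an infinite compact group, with Haar probability measure $m$. Evaluation embeds $L/R$ in the dual of $\Gamma$. Given a finite set $F\subseteq L$ and $\eps>0$, put
\[
V=\{\chi\in\Gamma:|\chi(f)-1|<\eps\text{ for all }f\in F\},
\qquad
Y=\{x\in L:\beta(x,\cdot)\in V\}.
\]
The set $V$ is open and infinite, and the image of $Y$ is dense in it. So $Y$ is infinite modulo $R$.

We claim that $\operatorname{Re}\beta(x,y)<1/2$ for some $x,y\in Y$. Otherwise $\operatorname{Re}\chi(y)\geq1/2$ for all $\chi\in V$ and $y\in Y$. Then $|\int_V\chi(y)\,dm(\chi)|\geq m(V)/2>0$ for infinitely many distinct characters $y$ of $\Gamma$, contrary to Bessel's inequality.

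Let $F$ increase to $L$ and let $\eps$ tend to $0$. The canonical unitaries of the resulting pairs $x,y$ define unitaries $v,w$ in the central sequence algebra of $C$, taken along a free ultrafilter, with $vw=\zeta wv$ for a scalar $\zeta\neq1$. If $\zeta$ is a root of unity, then $C^*(v,w)$ is subhomogeneous and has no characters. If not, then $C^*(v,w)$ is an irrational rotation algebra. It is then $\Zst$-stable, for instance by \cite{EV}, and so contains a prime dimension drop algebra unitally. In both cases the central sequence algebra of $C$ contains unitally a subhomogeneous algebra without characters. For a separable unital $C^*$-algebra this implies $\Zst$-stability, by the theorem of Dadarlat and Toms \cite{DT}, see also \cite[Section~2]{KR}.
\end{proof}

\section{Comparison for minimal actions}\label{sec:dyn}

In this section $G$ acts minimally on an infinite compact metrizable space $X$. Then $X$ has no isolated points. For compact sets $K_1,\dots,K_r$ and an open set $U$, write $(K_i)_i\prec U$ if there are finite open covers $(O_{ij})_j$ of the sets $K_i$ and elements $g_{ij}\in G$ such that the sets $g_{ij}O_{ij}$ are pairwise disjoint and contained in $U$. Call a compact set $K$ \emph{negligible} if $K\prec U$ for every nonempty open set $U$. Any finite family of negligible sets then satisfies $(K_i)_i\prec U$, since $U$ contains arbitrarily many disjoint nonempty open sets. For $H\leq G$, call $K$ \emph{$H$-null} if $\nu(K)=0$ for every $H$-invariant Borel probability measure $\nu$ on $X$.

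\begin{proposition}[Comparison]\label{p:dyn}
Suppose that $G\in\cS$.
\begin{itemize}
\item[(i)] Every $G$-null compact set is negligible.
\item[(ii)] If $\mu$ is the only invariant probability measure and $\sum_i\mu(K_i)<\mu(U)$, then $(K_i)_i\prec U$.
\end{itemize}
\end{proposition}

We use the following greedy procedure. Let $(L_i)_i$ be a finite family of compact sets, let $U$ be open, and let $(i_n,g_n)_{n\geq1}$ be a sequence of indices and group elements. Start with $R_i^0=L_i$ and $C^0=X\setminus U$. At step $n$ put
\[
R_{i_n}^n=R_{i_n}^{n-1}\cap g_n^{-1}C^{n-1},
\qquad
C^n=C^{n-1}\cup g_nR_{i_n}^{n-1},
\]
and $R_i^n=R_i^{n-1}$ for $i\neq i_n$. All these sets are compact. One should think of $C^n$ as the occupied set and of $Q_n=R_{i_n}^{n-1}\setminus R_{i_n}^n$ as the set moved at step $n$. We call $R_i=\bigcap_nR_i^n$ the \emph{remainders}. The sets $Q_n$ with $i_n=i$ are disjoint subsets of $L_i$, and
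\begin{equation}\label{e:greedy}
g_nQ_n=C^n\setminus C^{n-1},
\qquad
U\cap C^n=\bigsqcup_{k\leq n}g_kQ_k,
\qquad
g_nR_{i_n}\subseteq C^n.
\end{equation}

\begin{lemma}\label{l:greedy}
If the remainders are negligible, then $(L_i)_i\prec U\cup W$ for every nonempty open set $W$ disjoint from $U$.
\end{lemma}

\begin{proof}
We have $(R_i)_i\prec W$. Let $O_i$ be the union of the open sets covering $R_i$ in this relation. By compactness there is $n$ with $R_i^n\subseteq O_i$ for all $i$. For $k=n,n-1,\dots,1$ we choose open sets $V_k$ such that $g_k\overline{V_k}$ is disjoint from $C^{k-1}$ and from $g_l\overline{V_l}$ for $k<l\leq n$, and such that
\[
R_i^{k-1}\subseteq O_i\cup\bigcup\{V_l:k\leq l\leq n,\ i_l=i\}
\quad\text{for all }i.
\]
Suppose that $V_l$ has been chosen for $l>k$. Remove from $R_{i_k}^{k-1}$ the set $O_{i_k}$ and the sets $V_l$ with $l>k$ and $i_l=i_k$. What is left is a compact subset $J$ of $Q_k$. Thus $g_kJ\subseteq C^k\setminus C^{k-1}$. For $l>k$ we have $C^k\subseteq C^{l-1}$, so $g_kJ$ also misses $g_l\overline{V_l}$. A sufficiently small neighborhood of $J$ can therefore be taken as $V_k$.

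At the end, $L_i$ is covered by $O_i$ and the sets $V_k$ with $i_k=i$. The sets $g_kV_k$ are pairwise disjoint and miss $C^0=X\setminus U$.
\end{proof}

The next lemma says that, for a suitable order of the moves, the remainders are null for a smaller group.

\begin{lemma}\label{l:growth}
Let $U$ be open, let $U_0\subseteq U$ be compact, and let $S\subseteq G$ be finite with $S^{-1}U_0=X$. Let $N\trianglelefteq H\leq G$, where $H/N$ is finite or finitely generated abelian. Let $d$ be the torsion-free rank of $H/N$, with $d=0$ in the finite case. Suppose that $K$ is compact and that $T\subseteq G$ is a nonempty finite set with $sTs^{-1}\subseteq H$ for all $s\in S$ and
\begin{equation}\label{e:sparse}
\sum_{t\in T}1_{tK}\leq\eps|T|,
\qquad\text{where}\quad \eps<2^{-d}|S|^{-2}.
\end{equation}
If every $N$-null compact set is negligible, then $K\prec U\cup W$ for every nonempty open set $W$ disjoint from $U$.
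\end{lemma}

\begin{proof}
For $s\in S$, let $K_s$ be the set of $x\in K$ such that $stx\in U_0$ for at least $|T|/|S|$ elements $t\in T$. These sets are compact and cover $K$. Put $L_s=sK_s$ and $T_s=sTs^{-1}$. Every point of $L_s$ is moved into $U$ by at least $|T|/|S|$ elements of $T_s$, and $\sum_{t\in T_s}1_{tL_s}\leq\eps|T|$.

Put $F=\{e\}\cup\bigcup_sT_s$, and define increasing finite subsets of $H$ by
\[
E_1=F,\qquad E_{k+1}=FE_k^{-1}E_k.
\]
Every element of $E_k$ is a product of at most $2^k$ elements of $F\cup F^{-1}$. So the image of $E_k$ in $H/N$ has at most $c2^{kd}$ elements, for a constant $c$. Run the greedy procedure for $(L_s)_{s\in S}$ and $U$, listing first the pairs in $S\times E_1$, then those in $S\times E_2$, and so on. By Lemma~\ref{l:greedy} it suffices to show that the remainders $R_s$ are $N$-null.

Let $\nu$ be an $N$-invariant probability measure. The measure
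\[
\lambda=\sum_{hN\in H/N}h_*\nu\times\delta_{hN}
\]
on $X\times H/N$ is invariant under the diagonal action of $H$. For $P\subseteq X$ write $\widehat P=P\times H/N$. For every Borel set $Y\subseteq X\times H/N$ and every $s\in S$, double counting gives
\[
\frac{|T|}{|S|}\,\lambda(Y\cap\widehat L_s)
\leq\sum_{t\in T_s}\lambda\bigl(t(Y\cap\widehat L_s)\cap\widehat U\bigr)
\leq\eps|T|\,\lambda(FY\cap\widehat U).
\]
That is,
\begin{equation}\label{e:hall}
\lambda(Y\cap\widehat L_s)\leq\eps|S|\,\lambda(FY\cap\widehat U).
\end{equation}

Fix $s_0\in S$, and put $Z=R_{s_0}\times\{N\}$ and $m_k=\lambda(E_kZ\cap\widehat U)$. Then $m_k\leq c2^{kd}$. Let $n_k$ be the step at which the list $S\times E_k$ is completed. By \eqref{e:greedy}, the set $E_kZ\cap\widehat U$ is covered by the sets $g_n\widehat Q_n$ with $n\leq n_k$, and $g_n\in E_k$ for these $n$. Using the invariance of $\lambda$ and then \eqref{e:hall}, we get
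\[
m_k\leq\sum_{n\leq n_k}\lambda(E_k^{-1}E_kZ\cap\widehat Q_n)
\leq\sum_{s\in S}\lambda(E_k^{-1}E_kZ\cap\widehat L_s)
\leq\eps|S|^2m_{k+1}.
\]
Moreover $\nu(R_{s_0})=\lambda(Z)\leq\eps|S|m_1$ by \eqref{e:hall}. Hence $\nu(R_{s_0})\leq c(\eps|S|^22^d)^k$ for all $k$, and so $\nu(R_{s_0})=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dyn}]
We begin with two observations. First, if $K$ is $H_0$-null and $\eps>0$, then there is a nonempty finite set $T\subseteq H_0$ with $\sum_{t\in T}1_{tK}\leq\eps|T|$. Otherwise, along a right F\o lner sequence $(T_n)$ of $H_0$, there would be measures $|T_n|^{-1}\sum_{t\in T_n}\delta_{t^{-1}x_n}$ giving $K$ mass greater than $\eps$. A cluster point would be $H_0$-invariant and would give the closed set $K$ mass at least $\eps$. Second, every nonempty open set $V$ contains disjoint nonempty open sets $U$ and $W$, and by minimality there are $U_0$ and $S$ as in Lemma~\ref{l:growth}. When proving that $K\prec V$, we fix these data first.

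(i) Let $(G_\beta)$ be a series as in Definition~\ref{d:class}. Consider the statement
\begin{itemize}
\item[$(*_\beta)$] a compact set that is null for some finitely generated subgroup of $G_\beta$ is negligible.
\end{itemize}
It implies that every $G_\beta$-null compact set $K$ is negligible. Indeed, choose $T\subseteq G_\beta$ satisfying \eqref{e:sparse} with $d=0$. Then apply Lemma~\ref{l:growth} with $H=N$ equal to the subgroup generated by the sets $sTs^{-1}$ for $s\in S$. By normality, this is a finitely generated subgroup of $G_\beta$.

It remains to prove $(*_\beta)$, which we do by induction. A set that is null for the trivial group is empty, and the step at a limit ordinal is immediate. Assume $(*_\beta)$, and let $K$ be $H_0$-null for a finitely generated subgroup $H_0\leq G_{\beta+1}$. Let $N=G_\beta$, and let $H$ be generated by $N$ and the groups $sH_0s^{-1}$ for $s\in S$. Then $H/N$ is a finitely generated subgroup of $G_{\beta+1}/G_\beta$, so it is finite or abelian. With $d$ now fixed, choose $T\subseteq H_0$ satisfying \eqref{e:sparse}. Every $N$-null compact set is negligible by the preceding paragraph. Lemma~\ref{l:growth} gives $K\prec V$, which proves $(*_{\beta+1})$.

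(ii) The measure $\mu$ has no atoms, since all orbits are infinite. So $U$ contains disjoint open sets $U_1$ and $W\neq\emptyset$ with $\sum_i\mu(K_i)<\mu(U_1)$. Run the greedy procedure for $(K_i)_i$ and $U_1$, listing all pairs $(i,g)$. Suppose that some remainder $R_i$ has positive measure. By ergodicity $GR_i$ is conull, and it is contained in $\bigcup_nC^n$. Then \eqref{e:greedy} gives $\mu(U_1)=\sum_n\mu(Q_n)\leq\sum_i\mu(K_i)$, a contradiction. Thus the remainders are $G$-null, and we conclude by (i) and Lemma~\ref{l:greedy}.
\end{proof}

\section{Weak comparison and \texorpdfstring{$\Zst$}{Z}-stability}\label{sec:weak}

In this section and the next we assume that $\tau$ is the only tracial state on $A$.

\begin{definition}\label{d:weak}
Let $B\subseteq C$ be unital $C^*$-subalgebras of $W^*(G,\sigma)$. We say that $B$ has \emph{weak comparison in $C$} if for every nonzero $b\in B_+$ there is $\delta>0$ such that every $a\in B_+$ with $d_\tau(a)<\delta$ satisfies $a\precsim b$ in $C$.
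\end{definition}

\begin{proposition}[$\Zst$-stability from a normal subgroup]\label{p:mcduff}
Let $N\trianglelefteq G$. If $A_N$ has no finite-dimensional representations and has weak comparison in $A$, then $A$ is $\Zst$-stable.
\end{proposition}

\begin{proof}
Put $B=A_N$, let $\cN$ be its weak closure, and let $\cR$ be the hyperfinite $\mathrm{II}_1$ factor. The algebra $\cN$ is injective and has separable predual. It is of type $\mathrm{II}_1$ by Lemma~\ref{l:avg}(iii). So $\cN\cong\cN\mathbin{\bar\otimes}\cR$ \cite{Connes}. By \cite{SW}, every action of a countable amenable group on an $\cR$-absorbing von Neumann algebra with separable predual is cocycle conjugate to its tensor product with the trivial action on $\cR$. Fix a free ultrafilter $\omega$ on $\N$ and $n\in\N$. A central sequence of unital copies of $M_n$ in the tensor factor $\cR$ asymptotically commutes with the cocycle. It therefore gives a unital embedding $M_n\to\cN^\omega\cap A'$. Here $\cN^\omega$ is the tracial ultrapower, and the commutant is taken in $W^*(G,\sigma)^\omega$.

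Let $B^\omega\subseteq A^\omega$ be the norm ultrapowers. The natural $*$-homomorphism
\[
B^\omega\cap A'\to\cN^\omega\cap A'
\]
is surjective. Indeed, by the Kaplansky density theorem an element on the right is represented by a bounded sequence $(b_k)$ in $B$, and $\lim_\omega\|\alpha_g(b_k)-b_k\|_2=0$ for all $g$. Replace $b_k$ by its $\alpha$-average over the $j(k)$th set of a left F\o lner sequence, where $j(k)\to\infty$ sufficiently slowly along $\omega$. The new sequence represents the same element and commutes asymptotically in norm with every $u_g$. Since the cone over $M_n$ is projective, we obtain a completely positive contractive order zero map
\[
\varphi\colon M_n\to B^\omega\cap A'
\quad\text{with}\quad
\tau^\omega(\varphi(1))=1,
\]
represented by completely positive contractive order zero maps $\varphi_k\colon M_n\to B$, see \cite{WZ}.

Let $c\in A_+$ be nonzero. We claim that $b\precsim c$ for some nonzero $b\in B_+$. By simplicity we can write $1=\sum_{j=1}^mx_j^*cx_j$ with $x_j\in A$. Take $\varphi$ as above with $n=m$, and put $y=\sum_jx_j\varphi(e_{j1})\in A^\omega$. Since $\varphi(e_{1i})\varphi(e_{j1})=\delta_{ij}\varphi(e_{11})^2$, we have $y^*cy=\varphi(e_{11})^2$, and this element has norm one. If $(y_k)$ represents $y$, then for some $k$ we have $\|y_k^*cy_k-\varphi_k(e_{11})^2\|<1/4$ and $\|\varphi_k(e_{11})^2\|>1/2$. By (C1), the element $b=(\varphi_k(e_{11})^2-1/4)_+$ proves the claim.

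Now let $n$ be arbitrary. Apply the order zero functional calculus with $f(t)=\min(2t,1)$, and put $\psi_k=f(\varphi_k)$. These order zero maps are asymptotically central in $A$, and
\[
d_\tau(1-\psi_k(1))\leq2\tau(1-\varphi_k(1))\to0
\]
along $\omega$. Since $1-\psi_k(1)\in B$, weak comparison gives $1-\psi_k(1)\precsim b\precsim c$ for $\omega$-almost all $k$. Thus $A$ is tracially $\Zst$-absorbing. A simple, separable, unital, nuclear $C^*$-algebra with this property is $\Zst$-stable \cite[Theorem~4.1]{HO}.
\end{proof}

If elements can be divided into many equal parts, then weak comparison follows by spreading the parts over a F\o lner set. We allow the division to take place in a larger algebra.

\begin{lemma}\label{l:divide}
Let $B\subseteq A$ be an invariant subalgebra, and let $C\subseteq W^*(G,\sigma)$ be a separable invariant subalgebra that contains $B$ and is generated by an amenable group of unitaries. Suppose that $C$ is $\Zst$-stable, or that $C$ is AF and has no finite-dimensional representations. Then $B$ has weak comparison in $C^*(C,A)$.
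\end{lemma}

\begin{proof}
We need two properties of positive matrices $x,y$ over $C$.
\begin{itemize}
\item[(1)] If $d_\rho(x)<d_\rho(y)$ for every tracial state $\rho$ on $C$, then $x\precsim y$.
\item[(2)] For all $k\in\N$ and $\eps>0$ there are positive matrices $c,z$ over $C$ with
\[
k\cdot c\precsim x,\qquad k\cdot z\precsim1,\qquad (x-\eps)_+\precsim(2k\cdot c)\oplus z.
\]
\end{itemize}
By amenability, $C$ is nuclear and each of its nonzero quotients has a tracial state. So the element $y$ in (1) is full, and bounded $2$-quasitraces on $C$ are traces \cite{Haagerup}. The Cuntz semigroup of $C$ is almost unperforated. This is clear for AF algebras and is proved in \cite{Rordam} for $\Zst$-stable algebras. Now (1) follows from \cite[Proposition~6.2]{ERS}.

If $C$ is $\Zst$-stable, then (2) holds with $z=0$ by almost divisibility \cite{Rordam,Winter}. Suppose that $C$ is AF, with a dense increasing union of unital finite-dimensional subalgebras $C_j$. For large $j$, all simple summands of $C_j$ have size at least $k^2$. Otherwise a limit of representations of bounded dimension would be a finite-dimensional representation of $C$. Choose a projection $p$ over such a $C_j$ with $(x-\eps)_+\precsim p\precsim x$. Dividing the rank of $p$ in each summand by $k$, with remainder, gives $p\sim(k\cdot c)\oplus z$ with $k\cdot z\precsim1$. This proves (2).

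Let $b\in B_+$ have norm one. Put $b_1=(b-1/2)_+$, $\theta=\tau(b_1)>0$, and $\delta=\theta/16$. Let $a\in B_+$ satisfy $d_\tau(a)<\delta$, and let $\eps>0$. With $f(t)=\min(1,t/\eps)$ we have $\tau(f(a))<\delta$. By Lemma~\ref{l:avg}(i) there is a finite set $T\subseteq G$, of cardinality $k>16/\theta$, such that
\[
\Bigl\|\frac1k\sum_{g\in T}\alpha_g(f(a))\Bigr\|<\delta
\quad\text{and}\quad
\frac1k\sum_{g\in T}\alpha_g(b_1)\geq\frac\theta2.
\]
Apply (2) to $(a-\eps)_+$ and to $b$. We get $c,z,c',z'$ with $k\cdot z\precsim1$, $k\cdot z'\precsim1$, and
\begin{align*}
k\cdot c&\precsim(a-\eps)_+, & (a-2\eps)_+&\precsim(2k\cdot c)\oplus z,\\
k\cdot c'&\precsim b, & b_1&\precsim(2k\cdot c')\oplus z'.
\end{align*}
Put $x=\bigoplus_{g\in T}\alpha_g(c)$ and $y=\bigoplus_{g\in T}\alpha_g(c')$. Let $\rho$ be a tracial state on $C$. Evaluating the relations above at the traces $\rho\circ\alpha_g$ gives
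\[
d_\rho(x)\leq\frac1k\sum_{g\in T}\rho(\alpha_g(f(a)))<\frac\theta{16},
\qquad
2d_\rho(y)\geq\frac1k\sum_{g\in T}\rho(\alpha_g(b_1))-\frac1k>\frac{7\theta}{16}.
\]
Hence $d_\rho((2\cdot x)\oplus z)<3\theta/16<d_\rho(y)$, and $(2\cdot x)\oplus z\precsim y$ by (1). In $C^*(C,A)$ the automorphisms $\alpha_g$ are inner, so $x\sim k\cdot c$ and $y\sim k\cdot c'$. Therefore
\[
(a-2\eps)_+\precsim(2\cdot x)\oplus z\precsim y\precsim b
\]
in $C^*(C,A)$, and (C2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:normal}]
Suppose that the trace is unique. In case (a) the algebra $A_N$ is AF, and it has no finite-dimensional representations by Lemma~\ref{l:avg}(iv). In case (b) it is $\Zst$-stable by Proposition~\ref{p:abelian}, so again it has none. Lemma~\ref{l:divide} with $B=C=A_N$ shows that $A_N$ has weak comparison in $A$. By Proposition~\ref{p:mcduff}, the algebra $A$ is $\Zst$-stable.
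\end{proof}

\section{Solvable groups and the class \texorpdfstring{$\cS$}{S}}\label{sec:solvable}

In this section we assume in addition that $G\in\cS$. Let $D=C(X)\subseteq A$ be a commutative invariant subalgebra, and let $\mu$ be the measure on $X$ given by $\tau$. By Lemma~\ref{l:avg}(ii), the action on $X$ is minimal and uniquely ergodic. We identify the weak closure of $D$ with $L^\infty(X,\mu)$. Choose a countable $G$-invariant Boolean algebra $\cE$ of Borel subsets of $X$ that contains a basis for the topology and consists of sets with $\mu$-null boundary. For example, take the algebra generated by the translates of a countable basis of balls with null boundary. Inside $W^*(G,\sigma)$ put
\[
\bar D=\overline{\operatorname{span}}\{1_E:E\in\cE\},
\qquad
\bar A_H=\overline{\operatorname{span}}\{1_Eu_g:E\in\cE,\ g\in H\}
\quad(H\leq G),
\]
and write $\bar A=\bar A_G$. These are separable $C^*$-algebras. The algebra $\bar D$ contains $D$ and has totally disconnected spectrum. If $H$ is normal, then $\bar A_H$ is invariant. It is generated by the amenable group of unitaries $wu_g$ with $w\in\bar D$ unitary and $g\in H$.

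\begin{lemma}[Descent]\label{l:descent}
Let $D\subseteq B\subseteq A$ be an intermediate $C^*$-algebra. If $B$ has weak comparison in $\bar A$, then it has weak comparison in $A$.
\end{lemma}

\begin{proof}
If $X$ is finite, then $\bar A=A$. So assume that $X$ is infinite. Then $\mu$ has full support and no atoms.

We first make an observation. Suppose that $a,b\in A_+$ satisfy $a\precsim b$ in $\bar A$, and let $\eps>0$. Choose a finite sum $r=\sum_j1_{E_j}a_j$, with $E_j\in\cE$ and $a_j\in A$, such that $\|a-rbr^*\|<\eps$. The set $Z=\bigcup_j\partial E_j$ is compact and null. If $h\in C(X,[0,1])$ vanishes on $Z$, then each $h1_{E_j}$ is continuous, so $hr\in A$. By (C1),
\begin{equation}\label{e:descent}
(hah-\eps)_+\precsim b\quad\text{in }A.
\end{equation}

Now let $b\in B_+$ be nonzero. The weak closure of $B$ is a finite von Neumann algebra containing the diffuse algebra $L^\infty(X,\mu)$, so it has no minimal projections. Thus $\overline{bBb}$ contains orthogonal nonzero positive elements $b_1$ and $b_2$. By hypothesis there is $f\in D_+$ of norm one with $f\precsim b_2$ in $\bar A$. Apply the observation to this relation with $\eps=1/2$. Since $Z$ is nowhere dense, we can choose $h$ with $\|hfh\|>1/2$. So there is a nonzero $f'\in D_+$ with $f'\precsim b_2$ in $A$.

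Let $\delta$ be given by weak comparison in $\bar A$ for $b_1$. Let $a\in B_+$ satisfy $d_\tau(a)<\delta$, and let $\eps>0$. Apply the observation to $a\precsim b_1$, obtaining a compact null set $Z$. By Proposition~\ref{p:dyn}(i), there are finitely many open sets $O_j$ covering $Z$ with disjoint translates $g_jO_j\subseteq\{f'>0\}$. Choose $h_j\in D_+$ supported in $O_j$ such that $\sum_jh_j\leq1$, with equality on $Z$. Then $h=1-\sum_jh_j$ vanishes on $Z$, and in $A$ we have
\[
1-h\precsim\bigoplus_jh_j\sim\sum_j\alpha_{g_j}(h_j)\precsim f'\precsim b_2.
\]
By (C3) and \eqref{e:descent},
\[
(a-\eps)_+\precsim(hah-\eps)_+\oplus(1-h)\precsim b_1\oplus b_2\precsim b
\]
in $A$. Hence $a\precsim b$ by (C2).
\end{proof}

The choice of $D$ comes from the following trichotomy.

\begin{lemma}\label{l:cases}
At least one of the following holds.
\begin{itemize}
\item[(a)] There are normal subgroups $M\leq L$ of $G$ such that $A_M$ is commutative, $L/M$ is locally finite, and $A_L$ has no finite-dimensional representations.
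\item[(b)] There are normal subgroups $M\leq L$ of $G$ such that $A_M$ is central in $A_L$, $L/M$ is abelian, and $A_L$ has no finite-dimensional representations.
\item[(c)] There is $P\trianglelefteq G$ such that $A_P$ is homogeneous and $G/P$ acts essentially freely on the spectrum of the center of $A_P$, with the measure given by $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
By Zorn's lemma there is a normal subgroup $M$ that is maximal subject to $A_M$ being commutative. Let $K\trianglelefteq G$ be the group of all $g$ such that $u_g$ commutes with $A_M$.

Suppose first that $K/M$ is infinite. We claim that there is $L\trianglelefteq G$ with $M\leq L\leq K$ such that $L/M$ is infinite and either locally finite or abelian. Let $\Lambda$ be the largest locally finite normal subgroup of $K/M$. If $\Lambda$ is infinite, take $L/M=\Lambda$. Otherwise the centralizer $\Gamma$ of $\Lambda$ in $K/M$ is infinite. Since $G\in\cS$, there is a normal subgroup $E$ of $G/M$ with $\Gamma\cap\Lambda<E\leq\Gamma$ such that $E/(\Gamma\cap\Lambda)$ is abelian or locally finite. By the maximality of $\Lambda$, the group $E$ is not locally finite. So $E/(\Gamma\cap\Lambda)$ is abelian and contains an element of infinite order. Commutators in $E$ lie in the finite central subgroup $\Gamma\cap\Lambda$, so $x^{|\Lambda|}$ is central in $E$ for every $x\in E$. Thus the center of $E$ is infinite, and we take it as $L/M$.

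Assume that $A_L$ has a finite-dimensional representation. By Lemma~\ref{l:avg}(iv), the group $\widetilde L$ has an abelian subgroup $J$ of finite index. Let $\Delta$ be the FC-center of $\widetilde L$. Then $\Delta$ is a finite union of cosets $x_iJ$. The elements of $J$ commuting with all the $x_i$ form a subgroup of finite index that is central in $\Delta$. So the center of $\Delta$ is a characteristic abelian subgroup of finite index in $\widetilde L$. It contains $\widetilde M$, because $L\leq K$. It is therefore of the form $\widetilde{M'}$, where $M'\trianglelefteq G$ properly contains $M$ and $A_{M'}$ is commutative. This contradicts the choice of $M$. Hence (a) or (b) holds.

Suppose next that $K/M$ is finite. Let $P$ be the set of $g\in G$ such that $u_g$ commutes with $A_{M_1}$ for some subgroup $M_1$ of finite index in $M$. This is a normal subgroup containing $K$. We show that $P/M$ is locally finite. A finitely generated subgroup $P_1\leq P$ acts by $\alpha$ on the abelian group $\widetilde M$ and fixes pointwise some subgroup $\widetilde M_1$ of finite index. The kernel $P_2$ of its action on $\widetilde M/\widetilde M_1$ has finite index in $P_1$. The map $g\mapsto(x\mapsto\alpha_g(x)x^{-1})$ embeds $P_2/(P_2\cap K)$ in $\operatorname{Hom}(\widetilde M/\widetilde M_1,\widetilde M_1)$, which is abelian of finite exponent. Being finitely generated, $P_2/(P_2\cap K)$ is finite. Hence $P_1$ has finite image in $G/M$.

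If $A_P$ has no finite-dimensional representations, then (a) holds with $L=P$. Otherwise $A_P$ is homogeneous, say of degree $m$, by Lemma~\ref{l:avg}(iii). It is then the section algebra of a locally trivial bundle with fiber $M_m$ over the spectrum $X$ of its center, and its weak closure is $\cN\cong M_m\otimes L^\infty(X,\mu)$. Suppose that the fixed set of $g\in G$ in $X$ has positive measure, and let $z\in\cN$ be its indicator function. The automorphism $\alpha_g$ of the type~I algebra $z\cN$ fixes the center. So it is implemented by a unitary $w\in z\cN$, and $y=w^*u_g$ is a nonzero element commuting with $\cN$. Write its Fourier expansion as $y=\sum_{h\in Pg}y_hu_h$, and choose $h$ with $y_h\neq0$. Since $y$ commutes with $A_M$, the square-summable function $h'\mapsto|y_{h'}|$ is invariant under conjugation by $M$. So the centralizer $M_1$ of $h$ in $M$ has finite index. Comparing coefficients at $h$ shows that $u_h$ commutes with $A_{M_1}$. Thus $h\in P$, and so $g\in P$. This proves (c).
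\end{proof}

In case (c) no division is available inside $A_P$. We use Rokhlin towers instead.

\begin{lemma}\label{l:free}
Let $P$ be as in Lemma~\ref{l:cases}\textup{(c)}, and let $D=C(X)$ be the center of $A_P$. Then $A$ has weak comparison in $\bar A$.
\end{lemma}

\begin{proof}
Since $A$ is simple and infinite-dimensional, it has no finite-dimensional representations. So $G/P$ is infinite, and hence $X$ is infinite. Let $m$ be the degree of $A_P$. Partitioning $X$ into members of $\cE$ over whose closures the bundle is trivial, we see that $\bar A_P\cong M_m\otimes\bar D$. In particular $\bar A_P$ is AF, and projections over it are classified by their rank functions. Let $p_0\in\bar A_P$ be a projection of constant rank one. Then $p_01_E\sim\alpha_g(p_0)1_{gE}\sim p_01_{gE}$ in $\bar A$ for all $g\in G$ and $E\in\cE$.

We claim that for a projection $p$ over $\bar A_P$ and $E\in\cE$,
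\begin{equation}\label{e:proj}
m\tau(p)<\mu(E)\quad\Longrightarrow\quad p\precsim p_01_E\text{ in }\bar A.
\end{equation}
Indeed, $p\sim\bigoplus_jp_01_{E_j}$ with $E_j\in\cE$ and $\sum_j\mu(E_j)=m\tau(p)$. All boundaries are null, so Proposition~\ref{p:dyn}(ii) gives $(\overline{E_j})_j\prec\operatorname{int}E$. Partition each $E_j$ into members of $\cE$ subordinate to the open cover in this relation, and translate the pieces. This proves \eqref{e:proj}.

Next, let $a\in A_+$ and $\eps,\eta>0$. We construct a projection $q\in\bar D$ and a projection $p$ over $\bar A_P$ such that
\begin{equation}\label{e:cut}
\tau(1-q)<\eta
\quad\text{and}\quad
(qaq-3\eps)_+\precsim p\precsim a\text{ in }\bar A.
\end{equation}
Choose a positive element $a'$ in the span of $\{u_g:g\in F\}$, with $F\subseteq G$ finite, such that $\|a-a'\|<\eps$. By the Rokhlin lemma for essentially free actions of amenable groups \cite{OW,CJKMST}, there are finitely many Borel sets $Y_i$ and finite sets $T_i'\subseteq G/P$, as invariant as we like, such that the sets $tY_i$ with $t\in T_i'$ are pairwise disjoint and have total measure as close to $1$ as we like. Put $T_i=\{t\in T_i':Ft\subseteq T_i'\}$. We may assume that $\sum_i|T_i|\mu(Y_i)>1-\eta$, and by regularity that the sets $Y_i$ are compact. Enlarge them to sets $E_i\in\cE$ such that the sets $tE_i$ with $t\in T_i'$ are still pairwise disjoint.

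Choose representatives in $G$ for the elements of the sets $T_i$, and let $v$ be the row with entries $u_t1_{E_i}$, for all $i$ and all $t\in T_i$. It is a partial isometry, and $q=vv^*=\sum_{i}\sum_{t\in T_i}1_{tE_i}$ satisfies $\tau(1-q)<\eta$. For $g\in F$, $t\in T_i$, and $t'\in T_j$, the product $1_{E_j}u_{t'}^*u_gu_t1_{E_i}$ vanishes unless $t'^{-1}gt\in P$. So $c=v^*a'v$ is a matrix over $\bar A_P$. Choose a projection $p$ over this AF algebra with $(c-2\eps)_+\precsim p\precsim(c-\eps)_+$. Since $(c-s)_+\sim(qa'q-s)_+$ for all $s\geq0$, (C1) gives
\[
(qaq-3\eps)_+\precsim p\precsim qaq\precsim a.
\]
This proves \eqref{e:cut}.

Finally, let $b\in A_+$ be nonzero. Apply \eqref{e:cut} to $b$, with $\eps$ and $\eta$ so small that $\tau(b)-\eta\|b\|>3\eps$. Then $\|qbq\|\geq\tau(qbq)>3\eps$, so $p\neq0$. Hence $p_01_E\precsim b$ for some $E\in\cE$ with $\mu(E)>0$. Put $\delta=\mu(E)/(2m)$. If $a\in A_+$ satisfies $d_\tau(a)<\delta$, apply \eqref{e:cut} to $a$ with $\eta=\delta$ and any $\eps>0$. The resulting projection $p\oplus(1-q)$ has trace less than $2\delta$. By (C3) and \eqref{e:proj},
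\[
(a-3\eps)_+\precsim p\oplus(1-q)\precsim p_01_E\precsim b.
\]
So $a\precsim b$ in $\bar A$ by (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
As explained in Section~\ref{sec:prelim}, we assume that the trace is unique and show that $A$ is $\Zst$-stable. We go through the cases of Lemma~\ref{l:cases}.

In case (a) take $D=A_M$. We show that $\bar A_L$ is AF. It is the closure of the directed union of the algebras $\bar A_H$, where $M\leq H\leq L$ and $H/M$ is finite. For such $H$, the fixed point algebra $\bar D^{H/M}$ is central in $\bar A_H$ and has totally disconnected spectrum. The fibers of $\bar A_H$ over this spectrum have dimension at most $[H:M]^2$. Matrix units in a fiber lift to a clopen neighborhood, and on a smaller clopen neighborhood their span approximates any given finite subset of $\bar A_H$. Passing to a finite clopen partition shows that $\bar A_H$ is AF. Hence so is $\bar A_L$. It has no finite-dimensional representations, because it contains $A_L$ unitally.

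In case (b) take again $D=A_M$. Then $\bar D$ is central in $\bar A_L$. In a fiber over the spectrum of $\bar D$, the unitaries $u_g$ with $g\in M$ become scalars. So the fiber is a quotient of $\Cr(L/M,\omega)$ for some two-cocycle $\omega$ on the abelian group $L/M$. The fiber has no finite-dimensional representations, since $A_L$ has none. By Proposition~\ref{p:abelian}, the algebra $\Cr(L/M,\omega)$ is $\Zst$-stable, and hence so is the fiber. A separable $C(Y)$-algebra with $\Zst$-stable fibers over a finite-dimensional compact metrizable space $Y$ is $\Zst$-stable \cite[Theorem~4.6]{HRW}. Thus $\bar A_L$ is $\Zst$-stable.

In both cases Lemma~\ref{l:divide}, with $B=A_L$ and $C=\bar A_L$, shows that $A_L$ has weak comparison in $\bar A$. By Lemma~\ref{l:descent} it has weak comparison in $A$, and Proposition~\ref{p:mcduff} applies with $N=L$.

In case (c), Lemmas~\ref{l:free} and~\ref{l:descent} show that $A$ has weak comparison in itself, and Proposition~\ref{p:mcduff} applies with $N=G$.
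\end{proof}

\section{Examples and scope}\label{sec:examples}

Omland proved that the inclusion associated with an infinite normal subgroup $H$ of a countable amenable group is selfless exactly when the smaller algebra is selfless and the relative Kleppner condition holds \cite[Theorem~2]{Omland}. We refer to that paper for the definitions. Theorem~\ref{t:main} removes the regularity hypothesis when $H\in\cS$.

\begin{corollary}\label{c:incl}
Let $G$ be a countable amenable group with a two-cocycle $\sigma$, and let $H\in\cS$ be an infinite normal subgroup. Then $\Cr(H,\sigma|_H)\subseteq\Cr(G,\sigma)$ is a selfless inclusion if and only if $\Cr(H,\sigma|_H)$ has a unique tracial state and $(H\leq G,\sigma)$ satisfies the relative Kleppner condition.
\end{corollary}

\begin{example}[Polynomial phases]\label{ex:poly}
Let $Q$ be a virtually solvable group of polynomial automorphisms of $\Q^n$ that contains the translations. One can take the group of all triangular automorphisms
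\[
(x_1,\dots,x_n)\mapsto\bigl(a_1x_1+p_1,\ a_2x_2+p_2(x_1),\ \dots,\ a_nx_n+p_n(x_1,\dots,x_{n-1})\bigr).
\]
Let $M=\Q[x_1,\dots,x_n]/\Q$ and $G=M\rtimes Q$. The group $\Q[x_1,\dots,x_n]\rtimes Q$ is a central extension of $G$ by $\Q$, and the character $t\mapsto e^{2\pi it}$ turns it into a two-cocycle $\sigma$ on $G$. The algebra $\Cr(G,\sigma)$ is generated by unitary representations $p\mapsto w_p$ of $\Q[x_1,\dots,x_n]$ and $q\mapsto v_q$ of $Q$ such that $w_t=e^{2\pi it}$ for constants $t$ and $v_qw_pv_q^*=w_{p\circ q^{-1}}$.

Let $\rho$ be a tracial state. It vanishes on a unitary that is conjugate to a nontrivial scalar multiple of itself. By Bessel's inequality, it also vanishes on a unitary with infinitely many conjugates that are orthonormal for $\rho$. If $p$ has degree one, then the first remark gives $\rho(w_p)=0$. If $p$ has larger degree, choose $a\in\Q^n$ such that the derivative of the top homogeneous part of $p$ in the direction $a$ is nonzero. For distinct $j,k\in\Z$, the polynomial $p(x+ja)-p(x+ka)$ is nonconstant and has smaller degree. So $\rho(w_p)=0$ by induction and the second remark. If $q\neq e$, choose a linear form $l$ with $r=l-l\circ q^{-1}\neq0$. Conjugation by $w_{tl}$, for $t\in\Q$, multiplies $w_pv_q$ on the left by $w_{tr}$. The first remark applies if $r$ is constant and the second if it is not, so $\rho(w_pv_q)=0$.

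Thus the trace is unique, and $\Cr(G,\sigma)$ is selfless by Theorem~\ref{t:main}. It is the crossed product of an action of $Q$ on an infinite-dimensional compact connected space. For the triangular group, $G$ maps onto the ICC group $\Q\rtimes\Q^\times$, so it is not FC-hypercentral.
\end{example}

\begin{example}[Wreath products]\label{ex:wreath}
Let $\Lambda$ be a nonabelian finite group, and let $Q$ be any countably infinite amenable group. The base of $\Lambda\wr Q$ is locally finite and not virtually abelian. By Theorem~\ref{t:normal}, every twisted group $C^*$-algebra of $\Lambda\wr Q$ with a unique tracial state is selfless. Here $Q$ need not be elementary amenable. Theorem~\ref{t:main} gives the same conclusion for all finitely iterated wreath products of copies of $\Z$ and for all free solvable groups of finite rank.
\end{example}

\begin{remark}[Scope]\label{r:scope}
Condition (ii) of Theorem~\ref{t:main} cannot be replaced by Kleppner's condition, as the trivial cocycle on an infinite solvable ICC group shows. Nothing is claimed here about simple twisted group $C^*$-algebras with more than one tracial state. We also leave open whether Theorem~\ref{t:main} holds for all countably infinite amenable groups, or even for all locally virtually abelian ones. Normal subgroups enter the proof in two places. They supply a commutative subalgebra that is invariant under the whole group, and in Proposition~\ref{p:dyn} they keep the conjugates of a subgroup inside one term of the series. By Theorem~\ref{t:normal}, in a counterexample every locally finite normal subgroup would be virtually abelian, and the cocycle would be symmetric on a subgroup of finite index in every abelian normal subgroup.
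\end{remark}

\end{document}
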